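\documentclass[onecolumn,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\begin{document}

\title{The causal scalar-Einstein and vacuum Brans-Dicke axisymmetric solutions, and a rotating Fisher-Janis-Newman-Winicour metric for any scalar charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one to one correspondence is established for the whole set of stationary axisymmetric, circular, asymptotically flat scalar-Einstein ($R_{ab}=\partial_a\varphi\partial_b\varphi$) solutions that have no closed causal curve, have a bounded lapse, and are singular at most on a segment of the Weyl axis. Such a solution amounts to a positive mass distribution on the segment, a harmonic scalar, and a spin profile that ranges over a vector space. Angular momentum can be spread with a density only where the mass per unit length is at least $1/4$, and this threshold is sharp. A subfamily depending on two free functions is obtained in closed form. It contains an elementary rotating Fisher-Janis-Newman-Winicour (FJNW) solution for every exponent $0<\gamma\leq1$ and every angular momentum. This solution has both the Kerr and the FJNW limits, and is proved to have neither ring singularities nor closed timelike curves.
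\end{abstract}

\bigskip

\noindent\textbf{I- Introduction}

General relativity (GR) with a massless scalar source is conformally equivalent to vacuum Brans-Dicke (BD) gravity [1]. Its static spherical solution is the Fisher-Janis-Newman-Winicour (FJNW) one [2][3]. For a positive mass, it depends on an exponent $\gamma\in(0,1]$, that decreases from the Schwarzschild value $1$ as the scalar charge grows. For $\gamma<1$ there is a naked singularity, in agreement with Hawking's theorem [4]. The departure from vacuum GR is strongest for $\gamma<1/2$: circular geodesics then reach the singularity, with an unbounded frequency as seen from infinity [5]. It is natural to ask which such fields can rotate, and how.

Eri\c{s} and G\"{u}rses showed that any harmonic function can be added as a scalar to any stationary axisymmetric (SAS) vacuum metric, at the cost of a quadrature [6]. Chauvineau obtained a correspondence of this kind between the static Weyl solutions and the scalar-Einstein solutions whose $(t,\phi)$ block is Kerr's [7]. Further members and extensions of this class are given in [8][9]. Since the block is frozen, FJNW with $\gamma<1$ is not a static limit of this class. Accordingly, [7] asks for solutions with a more general block, and whether unbounded orbital frequencies survive rotation.

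Changing the block is easy locally, but hard to control globally. The Tomimatsu-Sato, Quevedo-Mashhoon and Manko-Novikov vacuum metrics contain closed timelike curves (CTCs), and in the first case ring singularities [10][11][12]. The integer Tomimatsu-Sato metrics other than Kerr yield a rotating FJNW solution only for a phantom scalar [8], and the non integer ones involve Painlev\'{e} transcendents [13]. Mirza, Kangazi and Sadeghi gave an elementary solution having both the Kerr and the FJNW limits [14], which is the one used in recent applications [15]. It contains CTCs whenever it rotates and $\gamma<1/2$.\footnote{In the notations of eqs. (9)-(14) of [14], let $x\to1$ at fixed $|y|<1$, with $0<\gamma<1/2$. Then $f$ and $A$ are of order $(x-1)^{\gamma}$, while $C=O((x-1)^{1-\gamma})$. Thus $\omega\to-2a$, and $g_{\phi\phi}=\sigma^2(x^2-1)(1-y^2)/f-f\omega^2$ becomes negative.} On the other hand, Weinstein's harmonic map method yields solutions that are free of CTCs by construction [16][17]. It gives a unique solution at bounded distance from a prescribed model, and has been applied to finitely many horizons, degenerate ones included [18]. It does not tell which behaviours are possible at a naked singularity.

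In this paper, no prior form is imposed on the $(t,\phi)$ block, and nothing is assumed at the singularity except that the lapse is bounded. Three results are obtained.

(1) All the causal solutions of this kind are classified. They are in one to one correspondence with triples made of a mass distribution, a spin profile and a harmonic scalar. The class of [7] corresponds to one particular mass distribution.

(2) A density of angular momentum requires a mass per unit length at least equal to $1/4$. For piecewise regular data, this is the only restriction.

(3) Any Weyl rod whose density nowhere exceeds Schwarzschild's, dressed with any scalar, is set into rotation in closed form, without creating ring singularities or CTCs. This gives a causal rotating FJNW solution for all $0<\gamma\leq1$. For $\gamma<1/2$, it answers positively the question of [7] on orbital frequencies.

\bigskip

\textit{Outline of the paper}

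The considered solutions are defined in section II, and their equations are recalled in II-1. Regularity away from the singularity is treated in II-2. The data of a solution are defined in II-3, and are shown to determine it in II-4. The correspondence is completed in II-5, and the threshold is derived in II-6. Section III deals with the closed form family and its FJNW member. Section IV translates the results to BD gravity, and section V concludes.

\bigskip

\noindent\textbf{II- The considered set of axisymmetric metrics}

We look for solutions of
\begin{equation}
R_{ab}=\partial_a\varphi\,\partial_b\varphi \label{SE}
\end{equation}
with $\varphi=\varphi(\rho,z)$ and
\begin{equation}
ds^2=-e^{2U}dt^2+\rho^2e^{-2U}(d\phi-\Omega\,dt)^2+e^{2k-2U}(d\rho^2+dz^2). \label{metric}
\end{equation}
This is the general circular SAS metric in Weyl coordinates having $g_{\phi\phi}>0$ for $\rho>0$. That inequality is necessary for the absence of closed causal curves. It is also sufficient, since $t$ is a time function of (\ref{metric}).

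Functions of $(\rho,z)$ are regarded as axisymmetric functions on Euclidean $\mathbb{R}^3$, with flat operators $\nabla$ and $\Delta$. Fix $\sigma>0$. The \textit{rod} is the segment $\Gamma=\{\rho=0,\ |z|\leq\sigma\}$, and the rest of the axis consists of two \textit{half axes}. We write
\[
r=\sqrt{\rho^2+z^2},\qquad r_s=\sqrt{\rho^2+(z-s)^2},\qquad \ell=\ln(1/\rho).
\]
The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\leq f\leq Cg$.

Let $\mathcal{C}$ be the set of solutions (\ref{metric}) such that:

(i) $U,\Omega,k,\varphi$ are smooth on $\mathbb{R}^3\setminus\Gamma$ and vanish at infinity, and $k=0$ on the half axes;

(ii) the lapse $e^U$ is bounded from above.

\noindent The rod may contain horizons, struts and curvature singularities, in any arrangement. It will be seen in II-3 that (ii) forbids negative masses on it.

\bigskip

\noindent\textbf{II-1- The field equations}

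With $\partial=\frac12(\partial_\rho-i\partial_z)$, equation (\ref{SE}) is equivalent to [6][19]
\begin{gather}
\Delta U=\tfrac12\rho^2e^{-4U}|\nabla\Omega|^2,\qquad \nabla\cdot(\rho^2e^{-4U}\nabla\Omega)=0,\qquad \Delta\varphi=0, \label{UO}\\
\partial k=\rho\left[2(\partial U)^2+(\partial\varphi)^2-\tfrac12\rho^2e^{-4U}(\partial\Omega)^2\right], \label{keq}
\end{gather}
the integrability of (\ref{keq}) following from (\ref{UO}). Define $X$ and the twist potential $Y$ by
\begin{equation}
X=\rho^2e^{-2U},\qquad \rho\,\partial Y=iX^2\partial\Omega. \label{XY}
\end{equation}
The first two equations (\ref{UO}) become
\begin{equation}
\Delta\ln X+\frac{|\nabla Y|^2}{X^2}=0,\qquad X\,\nabla\cdot\left(\frac{\nabla Y}{X^2}\right)=0. \label{HM}
\end{equation}
They state that $(X,Y)$ is a harmonic map from $\{\rho>0\}$ to the hyperbolic plane, with metric $(dX^2+dY^2)/X^2$. For any map, the left hand sides of (\ref{HM}) are the orthonormal components of its tension. Three classical facts will be used [17][20].

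(H1) The hyperbolic distance $\mathcal{D}$ between two maps with tensions $\mathcal{T}_1,\mathcal{T}_2$ obeys $\Delta\mathcal{D}\geq-|\mathcal{T}_1|-|\mathcal{T}_2|$.

(H2) On a smooth bounded domain, smooth Dirichlet data are taken by a unique harmonic map.

(H3) The energy density $(|\nabla X|^2+|\nabla Y|^2)/X^2$ of a harmonic map is subharmonic. A locally bounded sequence of harmonic maps has a subsequence that converges locally with all derivatives.

We also use standard potential theory [21] and linear elliptic estimates [22].

\bigskip

\noindent\textbf{II-2- The half axes and the far region}

Let $(X,Y)$ be an axisymmetric harmonic map on $\{\rho>0\}$. Suppose that $U$ is bounded near each point of the half axes, and tends to $0$ at infinity. Let $\varphi$ be harmonic off $\Gamma$ and vanish at infinity. We show that (i) follows. Regularity results of this kind go back to [16], and the five dimensional reading of $\Omega$ used below is familiar from rotating stars [23].

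The axis is a polar set, so the locally bounded subharmonic function $U$ is subharmonic across the half axes. Testing $\Delta e^U=e^U(\Delta U+|\nabla U|^2)$ against a cutoff gives, locally, $\int(\Delta U+|\nabla U|^2)\leq Ch$ on balls of radius $h$. The energy density is $4|\nabla\ln\rho-\nabla U|^2+2\Delta U$. By (H3) and the mean value inequality on balls of radius $\rho/2$, one gets $\rho|\nabla U|\leq C$.

Now regard $\Omega$ as a function on $\mathbb{R}^5=\mathbb{R}^4\times\mathbb{R}$, with $\rho$ the radius in $\mathbb{R}^4$. Its equation reads $\mathrm{div}(e^{-4U}\nabla\Omega)=0$, and $\int\Delta U<\infty$ says that its gradient is square integrable. The axis has zero capacity in $\mathbb{R}^5$, so $\Omega$ is a weak solution across it. It is then bounded (De Giorgi-Moser), and the gradient estimate on balls of radius $\rho/2$ gives $\rho|\nabla\Omega|\leq C$. Hence $\Delta U$ is bounded and $U$ is $C^{1,\alpha}$. An axisymmetric function has the same H\"{o}lder class on $\mathbb{R}^3$ and on $\mathbb{R}^5$. Schauder estimates, used alternately for $\Omega$ and $U$, then show that both are smooth.

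The same estimates apply to $(U(Lx),L\Omega(Lx))$ on a fixed annulus, uniformly as $L\to\infty$. Thus $r|\nabla U|\to0$ and $\nabla\Omega=O(r^{-2})$, so that $\Omega$ has a limit, which is set to $0$. For large $r$, the function $r^{-5/2}$ is a supersolution of the $\Omega$ equation. Hence $\Omega=O(r^{-5/2})$ and $\Delta U=O(r^{-5})$. Inserting this in (\ref{UO}) yields the differentiable expansions
\begin{equation}
U=-\frac{M}{r}+O(r^{-2}),\qquad \Omega=\frac{2J}{r^3}+O(r^{-7/2}). \label{far}
\end{equation}
By (\ref{keq}), $k$ is smooth and constant on each half axis, and $\nabla k=O(r^{-3})$. The two constants are therefore equal, and are set to $0$. To sum up:

\medskip

\noindent\textbf{(A)} \textit{If $U$ is locally bounded at the half axes and vanishes at infinity, then (i) holds, and the metric is asymptotically flat with mass $M$ and angular momentum $J$.}

\medskip

By (\ref{XY}) and (\ref{far}), one can normalize $Y=\pm4J$ on the upper and lower half axes. Then $Y\mp4J=O(\rho^4/r^4)$ for large $r$ and $\pm z\geq0$. All these estimates depend only on the bounds on $U$. Consequently, if $U$ and $\varphi$ converge uniformly outside each neighbourhood of $\Gamma$, and $Y$ converges locally, then the whole metric converges on $\mathbb{R}^3\setminus\Gamma$, locally with all derivatives. Limits of solutions are understood in this sense.

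\bigskip

\noindent\textbf{II-3- The data carried by the rod}

For a finite positive measure $\mu$ on $\Gamma$, possibly zero, define
\begin{equation}
U_\mu=-\int\frac{d\mu(s)}{r_s},\qquad \lambda(z)=2\frac{d\mu}{dz},\qquad E=\{z\in\mathbb{R}:\lambda(z)<1\}. \label{Umu}
\end{equation}
Thus $U_\mu$ is the potential of a Weyl solution. The derivative exists for almost every (a.e.) $z$. The Schwarzschild rod has $\lambda=1$, and $E$ always contains the half axes.

Let $\mathcal{P}$ be the set of Newtonian potentials $p\geq0$ of the nonnegative, integrable, axisymmetric volume densities that are smooth off $\Gamma$ and $O(r^{-3})$ at infinity.

For a solution in $\mathcal{C}$, $U$ is subharmonic and bounded above, so it is subharmonic across $\Gamma$. By the Riesz decomposition and (\ref{far}),
\begin{equation}
U=U_\mu-p,\qquad p\in\mathcal{P},\qquad M=\mu(\Gamma)+\frac{1}{8\pi}\int\frac{|\nabla Y|^2}{X^2}\,dV. \label{Riesz}
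\end{equation}
This defines the \textit{mass distribution} $\mu$ of the solution. In particular, the last integral is finite.

Let us compare $U_\mu$ and an arbitrary $p\in\mathcal{P}$ near the axis. One has
\[
-U_\mu(\rho,z)=\int_0^\infty\mu([z-h,z+h])\frac{h\,dh}{(\rho^2+h^2)^{3/2}},
\]
which is $\lambda(z)\ell+o(\ell)$ wherever $\mu$ has a finite derivative. At such a point, shifting $z$ by at most $\rho$ changes $U_\mu$ by $O(\rho\int r_s^{-2}d\mu)=O(1)$.

The potential of a unit ring located at $(\rho',s)$ is at most
\[
\frac{C}{\rho+|z-s|}\ln\left(2+\frac{\rho}{\sqrt{(\rho-\rho')^2+(z-s)^2}}\right).
\]
Split the density of $p$ at $\rho'=\delta$. The outer part has a bounded potential. The inner part has a mass per unit length $g_\delta(s)$, which tends to $0$ with $\delta$, a.e. and in $L^1$. Hence $p\leq C_\delta+C\,\mathcal{K}_\rho*g_\delta$, with $\mathcal{K}_\rho(h)=\ln(2+\rho/|h|)/(\rho+|h|)$. This kernel decreases in both $\rho$ and $|h|$, and its integral over a bounded interval is $O(\ell)$. So, as $\rho\to0$, the upper limit of $\mathcal{K}_\rho*g_\delta/\ell$ is at most $Cg_\delta(z)$ at Lebesgue points, and at most $C\|g_\delta\|_1$ in $L^1_{loc}$. Alternatively, one can bound the logarithm by $\ln(2+\rho/|\rho-\rho'|)$, whose mean over $\rho\in[h,2h]$ is bounded. Letting $\delta\to0$, one obtains:

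\medskip

\noindent\textbf{(B1)} \textit{For a.e. $z$, $-U_\mu(\rho,z')=\lambda(z)\ell+o(\ell)$, uniformly for $|z'-z|\leq\rho$.}

\noindent\textbf{(B2)} \textit{The function $p^*(\rho,z)=\sup_{\rho\leq\rho'\leq1}p(\rho',z)$ is $o(\ell)$, for a.e. $z$ and in $L^1_{loc}(dz)$.}

\noindent\textbf{(B3)} \textit{For a.e. $z$, the mean of $\sup_{|z'-z|\leq h}p(\rho,z')$ over $\rho\in[h,2h]$ is $o(\ln(1/h))$.}

\medskip

By (B2), $\mu$ is the weak limit of $-U(\rho,z)dz/2\ell$. We also need a maximum principle:

\medskip

\noindent\textbf{(C)} \textit{Let $F\geq0$ be continuous, axisymmetric and subharmonic on $\{\rho>0\}$. If $F$ vanishes at infinity and is $o(\ell)$ in $L^1_{loc}(dz)$, then $F=0$.}

\medskip

Indeed, multiply a nonnegative test function by $\theta(\ell/n)$, with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$. The error terms in the weak inequality $\Delta F\geq0$ are bounded by $Cn^{-2}\int_n^{2n}o(\ell)d\ell+o(1)$, which tends to $0$. So $F$ is weakly subharmonic on $\mathbb{R}^3$, and the usual maximum principle applies.

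We now turn to the twist potential. Let $p\in\mathcal{P}$ and $X_0=\rho^2e^{-2U_\mu+2p}$. Let $Y_0(\rho,z)$ be any smooth function on $\{\rho>0\}$ such that
\begin{equation}
\int I(z)\,dz<\infty,\qquad I(z)=\int_0^\infty\frac{|\nabla Y_0|^2}{X_0^2}\,\rho\,d\rho. \label{energy}
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}
|Y_0(\rho_2,z)-Y_0(\rho_1,z)|^2\leq I(z)\int_{\rho_1}^{\rho_2}X_0^2\,\frac{d\rho}{\rho}. \label{CS}
\end{equation}
By (B1) and (B2), $X_0=\rho^{2-2\lambda(z)+o(1)}$ for a.e. $z$. Hence $Y_0$ has a limit $\xi(z)$ as $\rho\to0$ for a.e. $z\in E$, and
\begin{equation}
|Y_0-\xi|\leq\rho^{2-2\lambda-o(1)}\ \ \text{a.e. on }E,\qquad |Y_0|\leq\rho^{2-2\lambda-o(1)}\ \ \text{a.e. outside }E. \label{trace}
\end{equation}

A function $\xi$ on $E$ is called \textit{admissible} if it arises in this way from some $p$ and $Y_0$. No field equation is involved in this definition. The admissible functions, taken modulo constants and null sets, form a vector space $\mathcal{A}_\mu$, since (\ref{energy}) is preserved when an element of $\mathcal{P}$ is added to $p$.

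By (\ref{Riesz}), the twist potential of a solution satisfies (\ref{energy}) with $X_0=X$. Its limit $\xi\in\mathcal{A}_\mu$ is the \textit{spin profile} of the solution. The Komar angular momentum located between $z_1$ and $z_2$ is $[\xi(z_2)-\xi(z_1)]/8$.

\bigskip

\noindent\textbf{II-4- The data determine the solution}

Consider two solutions in $\mathcal{C}$, the second one being primed, with $\mu\leq\mu'$ and $\xi=\xi'$ on $E'$. They have the same $J$, so their distance $\mathcal{D}$ vanishes at infinity by II-2. Joining the two points by a vertical segment and then a geodesic gives
\[
\mathcal{D}\leq2(U_\mu-U_{\mu'})+2p+2p'+2\ln\left(1+\frac{|Y-Y'|}{X'}\right).
\]
By (\ref{trace}), the logarithm is $o(\ell)$ for a.e. $z$. On the segment from $(\rho,z)$ to $(1,z)$, both $X$ and $X'$ are at most $\exp(-2U_{\mu'}+2p^*+2p'^*)$ evaluated at $(\rho,z)$. Also $X'\geq\rho^2e^{-2U_{\mu'}}$. By (\ref{CS}), the logarithm is then at most
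\[
C+3\ell+\ln(1+I+I')+2p^*+2p'^*
\]
for bounded $z$. By (B2) and dominated convergence, it is $o(\ell)$ in $L^1_{loc}$. The positive part of $\mathcal{D}-2(U_\mu-U_{\mu'})$ is subharmonic by (H1), so (C) yields
\begin{equation}
\mathcal{D}\leq2(U_\mu-U_{\mu'}). \label{compare}
\end{equation}
In particular, $(\mu,\xi)$ determines $(X,Y)$.

\bigskip

\noindent\textbf{II-5- Generating solutions}

Conversely, let $\mu$ and $\xi\in\mathcal{A}_\mu$ be given, with $p$, $X_0$ and $Y_0$ as in (\ref{energy}).

The first step is linear. Complete the axisymmetric test functions on $\{\rho>0\}$ for the norm $(\int I\,dz)^{1/2}$. Inequality (\ref{CS}) with $\rho_1=0$, used for $|z|>\sigma$, and the Poincar\'{e} inequality show that the completion embeds in $H^1_{loc}(\rho>0)$. The same inequality shows that its elements have a zero limit a.e. on $E$. Subtract from $Y_0$ its orthogonal projection on this space. The result $Y_1$ is smooth, satisfies (\ref{energy}), has the limit $\xi$, and solves
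\[
\nabla\cdot(X_0^{-2}\nabla Y_1)=0.
\]
Define $\Omega_1$ from $(X_0,Y_1)$ by (\ref{XY}). As in II-2, it is a finite energy solution of a linear equation on $\mathbb{R}^5\setminus\Gamma$, here with smooth coefficients. It is therefore smooth there, and the interior gradient estimate gives $|\nabla\Omega_1|^2=O(r^{-5})$. Hence $|\nabla Y_1|^2/X_0^2=-\Delta p_1$ for some $p_1\in\mathcal{P}$.

The second step is Weinstein's exhaustion argument [17], run with a tension that is integrable rather than bounded. By (\ref{HM}), the tension of $(X_0,Y_1)$ has a norm at most $-\Delta q$, where $q=2p+p_1$. Exhaust $\{\rho>0\}$ by solid tori, and solve (H2) on each one with the boundary values $(X_0,Y_1)$. These solutions are axisymmetric by uniqueness. By (H1), their distance to $(X_0,Y_1)$ is at most $q$. By (H3), a subsequence converges to a harmonic map $(X,Y)$ obeying the same bound. This implies
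\begin{equation}
-2p-\tfrac12p_1\leq U-U_\mu\leq\tfrac12p_1,\qquad |Y-Y_1|\leq X_0e^{q}. \label{bounds}
\end{equation}

So (A) applies. By (B2) and (C), the positive part of $U-U_\mu$ vanishes, so that $U\leq0$ and the solution belongs to $\mathcal{C}$. By (\ref{bounds}) and (B2), its mass distribution is $\mu$ and its spin profile is $\xi$. With II-3 and II-4, this proves:

\medskip

\noindent\textbf{Theorem 1.} \textit{The solutions in $\mathcal{C}$ are in one to one correspondence with the triples $(\mu,\xi,\varphi)$, where $\mu$ is a finite positive measure on $\Gamma$, $\xi\in\mathcal{A}_\mu$, and $\varphi$ is an axisymmetric harmonic function on $\mathbb{R}^3\setminus\Gamma$ that vanishes at infinity.}

\medskip

The static solutions are those with $\xi=0$. If $d\mu=dz/2$ on $\Gamma$, then $E$ reduces to the half axes, the only spin datum is $J$, and the block is Kerr's. This is the class of [7], whose coordinates $(\alpha,\beta)$ are $(\rho,z)/\sigma$.

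Every solution is connected to its static seed. Indeed, replacing $\xi$ by $\epsilon\xi$ replaces $p_1$ by $\epsilon^2p_1$ in (\ref{bounds}). Moreover, the density of $p$ can be cut off outside any neighbourhood of $\Gamma$. This changes $p$ by a bounded function, so that (\ref{energy}) is preserved, and it makes $p$ as small as wanted away from $\Gamma$. Hence $U\to U_\mu$ and $Y\to0$ there:
\begin{equation}
\text{the solution }(\mu,\epsilon\xi,\varphi)\text{ converges to the static solution }(\mu,0,\varphi)\text{ as }\epsilon\to0. \label{static}
\end{equation}

\bigskip

\noindent\textbf{II-6- The admissible spin profiles}

Let $\xi$ be admissible. By (\ref{trace}) and Egorov's theorem, the set $\{\lambda<1/2\}$ is covered, up to a null set, by countably many sets $E_0$ on which $Y_0-\xi=o(\rho)$ uniformly. Let $z\in E_0$ be a density point of $E_0$ and a Lebesgue point of $I$, at which (B1) and (B3) hold. Let $z'\in E_0$ and $h=|z'-z|\to0$. By averaging, there is a $\rho\in[h,2h]$ such that, on the segment from $(\rho,z)$ to $(\rho,z')$,
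\[
\sup X_0\leq h^{2-2\lambda(z)-o(1)},\qquad \int\frac{|\nabla Y_0|^2}{X_0^2}\,dz\leq\frac{C}{h}.
\]
The variation of $Y_0$ along this segment is then at most $C\sup X_0=o(h)$. So $\xi(z')-\xi(z)=o(h)$, which means that the approximate derivative of $\xi$ vanishes at $z$.

For the converse, call the data \textit{piecewise regular} if $d\mu=\lambda\,dz/2$, if $\xi$ is constant on each half axis, and if finitely many points $z_j$, including $\pm\sigma$, cut $\Gamma$ into intervals on which $\lambda$ is uniformly H\"{o}lder and $\xi$ is the restriction of a Lipschitz function. Jumps at the $z_j$ are allowed. Suppose that $d\xi/dz=0$ a.e. where $\lambda<1/2$, and take
\[
Y_0=\int\xi(z+\rho s)\,\theta(s)\,ds,\qquad p=\ln\left(1+\int_{-\sigma}^{\sigma}\frac{ds}{r_s}\right)+\sum_j\ln\left(1+\frac{1}{r_{z_j}}\right),
\]
where $\theta$ is now a mollifier supported in $[-1,1]$. Each term of $p$ has the form $\ln(1+V)$, with $V$ harmonic off $\Gamma$. It is a superharmonic potential, with $-\Delta\ln(1+V)=|\nabla V|^2/(1+V)^2=O(r^{-4})$. It is $o(\ell)$ in $L^1_{loc}$, so it carries no mass on $\Gamma$. Hence $p\in\mathcal{P}$.

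To check (\ref{energy}), let $h=\min_j|z-z_j|$ and consider three regions.

For $\rho\geq1$, one has $X_0\geq\rho^2$, while $\nabla Y_0$ is $O(1/\rho)$ and is supported in $|z|\leq\sigma+\rho$.

For $h\leq\rho\leq1$, one has $X_0\geq c$ and $\nabla Y_0=O(1/\rho)$.

For $\rho<\min(h,1)$, $\nabla Y_0$ is bounded. It vanishes unless $\lambda\geq1/2$ somewhere in $[z-\rho,z+\rho]$. In that case H\"{o}lder continuity gives $-2U_\mu\geq\ln(h/\rho)-C$, so that $X_0\geq c\rho(1+\ell)^2$.

The three contributions to (\ref{energy}) are finite. Hence:

\medskip

\noindent\textbf{Theorem 2.} \textit{For any solution in $\mathcal{C}$, the spin profile has a vanishing approximate derivative at almost every point where $d\mu/dz<1/4$. Conversely, any piecewise regular data satisfying this condition are those of a solution.}

\medskip

The threshold is the value at which the circular geodesics of the Levi-Civita metric become null [24].

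\bigskip

\noindent\textbf{III- A closed form family}

Let $d\mu=\lambda\,dz/2$, where $\lambda$ is any measurable function on $[-\sigma,\sigma]$ with $0\leq\lambda\leq1$. Let $\varphi$ be as in Theorem 1, and let $J>0$. The case $J<0$ follows from $\phi\to-\phi$. We now write out the solution whose spin profile has a single jump, at the lower end of the rod.

For a function $F(s)$, put
\[
\langle F\rangle=2F(-\sigma)+\int_{-\sigma}^{\sigma}\lambda(s)\frac{dF}{ds}\,ds,
\]
and define
\begin{equation}
\tau_s=\frac{r_s+z-s}{\rho},\qquad \kappa=\exp\langle\ln\tau_s\rangle=\tau_{-\sigma}^2e^{2U_\mu},\qquad H(w)=(w+\sigma)^2\exp\int_{-\sigma}^{\sigma}\frac{\lambda\,ds}{s-w}.
\end{equation}
Logarithms are principal ones. The constant $w_0=-m+ia$ is defined by
\begin{equation}
\langle\ln(s-w_0)\rangle=\ln(2J)-i\pi/2,\qquad a>0. \label{w0}
\end{equation}
It is shown in III-1 that it exists and is unique, with $m>\sigma$. Define $\eta=\eta_1+i\eta_2$, $\Psi=\psi_1+i\psi_2$ and $\chi=\chi_1+i\chi_2$ by
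\begin{gather}
\rho\cosh\eta=a+i(z+m),\qquad |\eta_2|<\pi/2, \label{eta}\\
\Psi=\left\langle\ln(1-i\tau_se^{\eta})-\ln(1-i\tau_se^{-\eta})\right\rangle,\qquad \chi=\Psi-\eta. \label{Psi}
\end{gather}
They are determined up to a common sign, on which the metric will not depend. Finally, put
\begin{gather*}
u_\pm=\frac{\cosh(\chi_1\pm\eta_1)}{\cosh\eta_1},\qquad v_\pm=\frac{\cos(\chi_2\pm\eta_2)}{\cos\eta_2},\qquad d_1=\frac{\sinh\chi_1}{\cosh\eta_1},\qquad d_2=\frac{\sin\chi_2}{\cos\eta_2},\\
B=u_+u_--v_+v_-=d_1^2+d_2^2.
\end{gather*}
The metric reads
\begin{equation}
ds^2=\frac{(\rho u_+d\phi+\kappa v_-dt)^2-(\rho v_+d\phi+\kappa u_-dt)^2}{\kappa B}+\frac{e^{2k_0}B}{\kappa\,|\rho^2+(z-w_0)^2|}\,(d\rho^2+dz^2), \label{sol}
\end{equation}
where $k_0$ is given by the static Weyl quadrature
\begin{equation}
\partial k_0=\rho\left[\tfrac12(\partial\ln\kappa)^2+(\partial\varphi)^2\right], \label{k0}
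\end{equation}
its constant being fixed by $k=0$ at infinity.

It is checked in the appendix that (\ref{sol}) solves (\ref{SE}). It is also shown there that, up to a constant in $Y$,
\begin{equation}
X+iY=\frac{\rho^2}{\kappa}\frac{N}{d},\qquad d=d_1-id_2,\qquad N=d+2(u_+\sinh\eta_1-iv_+\sin\eta_2). \label{Ernst}
\end{equation}
Since $\rho\cosh\eta_1\cos\eta_2=a$, one can also write $N/d=(2a+Z)/(2a-Z)$, with
\begin{equation}
Z=2a\,\frac{\tanh\eta_1\cosh\psi_1-i\tan\eta_2\cos\psi_2}{\sinh\psi_1-i\sin\psi_2}=\rho\sinh\eta\tanh\frac{\Psi}{2}+\overline{\rho\sinh\eta\coth\frac{\Psi}{2}}. \label{Z}
\end{equation}

Locally, (\ref{sol}) is a two soliton transform of a static metric [25][26], with complex poles. Such transforms, with parameters chosen so that no branch cut appears, have been used in [27] for boundary value problems. What is specific here is the seed $\kappa$, which is not asymptotically flat, and the position (\ref{w0}) of the poles. They lead to the following global properties.

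\bigskip

\noindent\textbf{III-1- Absence of ring singularities and of CTCs}

Let $x(s)$ be smooth with $dx/ds>0$, and consider $G(w)=-\langle\ln(x(s)-w)\rangle$ for $\mathrm{Im}\,w>0$. Take $x$ as integration variable, put $b=x(-\sigma)$, and extend $\lambda$ by $0$. Then
\[
G=-2\ln(b-w)-\int_b^\infty\frac{\lambda\,dx}{x-w}.
\]
The angle $\theta=-\arg(b-w)$ equals $\int_b^\infty\mathrm{Im}(x-w)^{-1}dx$. Since $0\leq\lambda\leq1$,
\begin{equation}
\theta<\mathrm{Im}\,G\leq2\theta. \label{angle}
\end{equation}
So $\mathrm{Im}\,G\leq\pi/2$ requires $\mathrm{Re}\,w<b$. On that half plane, use the coordinate $y=-\ln(b-w)$, which ranges over a convex strip. There, $|x-w|^2\geq(x-b)^2+|b-w|^2$, so that
\[
\left|\frac{dG}{dy}-2\right|\leq\int_b^\infty\frac{|b-w|}{|x-w|^2}\,dx\leq\frac{\pi}{2}.
\]
Hence $|G(y)-G(y')|\geq(2-\pi/2)|y-y'|$. By this inequality and (\ref{angle}), the values taken in $0<\mathrm{Im}\,G\leq\pi/2$ form a nonempty, relatively open and relatively closed subset of that strip. Thus:

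\medskip

\noindent\textbf{(D)} \textit{Each value with $0<\mathrm{Im}\,G\leq\pi/2$ is taken exactly once in the upper half plane. The inverse function is holomorphic, and takes its values in $\mathrm{Re}\,w<b$.}

\medskip

For $x(s)=s$, this solves (\ref{w0}), and shows that $w_0\to-\sigma$ as $J\to0$.

Now fix a point with $\rho>0$, and apply (D) to $x(s)=1/\tau_s$. The points $ie^{\pm\eta}$ lie in the upper half plane. Let $G_\pm=G(ie^{\mp\eta})$, so that $\Psi=G_+-G_-$. From (\ref{eta}),
\[
(1-i\tau_se^{\eta})(1-i\tau_se^{-\eta})=\frac{2\tau_s}{\rho}(s-w_0).
\]
The arguments of the two factors lie in $(-\pi/2\pm\eta_2,0)$, so the principal logarithms add. By (\ref{w0}),
\begin{equation}
G_++G_-=\ln\frac{\rho^2\kappa}{8J}+\frac{i\pi}{2}. \label{sum}
\end{equation}
Both imaginary parts are positive by (\ref{angle}), so both are less than $\pi/2$.

The map $G\mapsto2G-G_+-G_-$ sends $0<\mathrm{Im}\,G<\pi/2$ onto the strip $|\mathrm{Im}|<\pi/2$. The map $w\mapsto-\ln(w/i)$ sends the upper half plane onto the same strip. Through them, the inverse function in (D) becomes a holomorphic map of this strip into itself, which is not onto, and which sends $\pm\Psi$ to $\pm\eta$. By the Schwarz-Pick lemma, it strictly contracts the hyperbolic distance of the strip. The distance between $\pm\Psi$ is $2\,\mathrm{arcosh}(\cosh\psi_1/\cos\psi_2)$. For $\eta\neq0$, one thus gets
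\begin{equation}
\frac{\cosh\psi_1}{\cos\psi_2}>\frac{\cosh\eta_1}{\cos\eta_2},\qquad\text{that is}\qquad u_+>v_+>0. \label{Pick}
\end{equation}
In particular $\chi\neq0$. Since $|\chi_2|<\pi$, one has $B>0$, and then
\[
g_{\phi\phi}=X=\frac{\rho^2(u_+^2-v_+^2)}{\kappa B}>0.
\]

There remains the ring $(\rho,z)=(a,-m)$, where $\eta=0$. Near it, $\eta^2$ and $\Psi/\eta$ are analytic in $(\rho,z)$. On it, the infinitesimal Schwarz-Pick inequality gives $|\Psi/\eta|>1$. By (\ref{Z}), $Z$ is analytic near the ring, and $|Z|=2a|\eta/\Psi|<2a$ on it. So $X+iY$ is analytic there too, with $X>0$. The functions $\Omega$ and $k$ follow from it by the quadratures (\ref{XY}) and (\ref{keq}). The metric (\ref{sol}) is therefore analytic, and of the form (\ref{metric}), on the whole of $\{\rho>0\}$.

\bigskip

\noindent\textbf{III-2- The axis, the far region and the data}

Write $\tau_0=-ie^{\eta}=Te^{-i\vartheta}$, with $T=e^{\eta_1}$ and $\vartheta=\pi/2-\eta_2$. By (\ref{eta}),
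\[
\tau_0=\frac{R+z-w_0}{\rho},\qquad R^2=\rho^2+(z-w_0)^2,
\]
so that $\tau_0$ is the continuation of $\tau_s$ to $s=w_0$. Put
\[
\langle\ln(1-\tau_s/\tau_0)\rangle=\ln K-i\alpha,\qquad \langle\ln(1+\tau_s\tau_0)\rangle=\ln K'-i\alpha'.
\]
Equation (\ref{sum}) reads $KK'=8J\kappa/\rho^2$ and $\alpha+\alpha'=\pi/2$. With $\varepsilon=e^{-\psi_1}=K/K'$ and $\tilde\varepsilon=\varepsilon(1+T^2)$, the definitions give
\begin{gather*}
u_+=\frac{T(1+\varepsilon^2)}{\tilde\varepsilon},\qquad u_-=\frac{1+\varepsilon^2T^4}{T\tilde\varepsilon},\qquad d_1=\frac{1-\varepsilon^2T^2}{\tilde\varepsilon},\\
v_+=\frac{\sin2\alpha'}{\sin\vartheta}=\frac{\sin2\alpha}{\sin\vartheta},\qquad v_-=\frac{\sin(2\vartheta-2\alpha')}{\sin\vartheta},\qquad d_2=\frac{\sin(\vartheta-2\alpha')}{\sin\vartheta},
\end{gather*}
and
\begin{equation}
e^{-2U}=\frac{T^2}{\kappa}\;\frac{(1+\varepsilon^2)^2-(\tilde\varepsilon v_+/T)^2}{(1-\varepsilon^2T^2)^2+\tilde\varepsilon^2d_2^2},\qquad \Omega=\frac{\kappa}{\rho}\,\frac{u_-v_+-u_+v_-}{u_+^2-v_+^2}. \label{lapse}
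\end{equation}

Consider first the half axes and the far region. Choose the sign of $\eta$ so that $R\approx z-w_0$ near the upper half axis, $R\approx w_0-z$ near the lower one, and $R\approx r$ at infinity. Then $\tau_s\asymp T$ in all three cases, and $\tau_s/\tau_0=1+O(1/r)$ uniformly at infinity. Hence $\kappa\asymp T^2$ and $K'\asymp(1+T^2)^2$. By (\ref{angle}),
\[
\alpha'\leq2|\arg(1+\tau_{-\sigma}\tau_0)|=O\left(\frac{T^2\sin\vartheta}{1+T^2}\right).
\]
Using $\rho(\tau_s+1/\tau_s)=2r_s$, one gets
\[
\tilde\varepsilon=O\left(\frac{1}{r_{-\sigma}^2(1+T^2)}\right),\qquad \frac{v_+}{T}=O\left(\frac{T}{1+T^2}\right),\qquad d_2=O(1).
\]
So the second fraction in $e^{-2U}$ tends to $1$ on the upper half axis ($T\to\infty$) and at infinity. It stays between positive bounds at the lower half axis ($T\to0$). Since $T^2/\kappa\to1$ at infinity, (A) applies.

On the upper half axis, $\rho\tau_0\to2(z-w_0)$, $\rho^2\kappa\to4H(z)$, $K'\sim\kappa T^2$ and $\alpha'\to2\vartheta$. This gives
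\begin{equation}
e^{2U}=\frac{H(z)}{(z+m)^2+a^2},\qquad \Omega=\frac{2J(z+m)}{[(z+m)^2+a^2]^2},\qquad B\sim\frac{\kappa^2|z-w_0|^4}{4J^2}. \label{axis}
\end{equation}
Thus $\Omega$ vanishes at infinity, the angular momentum is $J$, and the mass is $M=m-\sigma+\mu(\Gamma)$.

Consider now a neighbourhood of the rod, with $R\approx z-w_0$. There, $\rho T\asymp1$ and $\sin\vartheta\asymp1$. The ratio $\tau_s/\tau_0$ is $O(r_s)$ and stays away from $1$, so that $K\asymp1$. Put $A_\pm=r_{-\sigma}\pm(z+\sigma)$, so that $A_+A_-=\rho^2$. By (\ref{angle}), $\alpha=O(A_+)$. From $\lambda\leq1$, one has $\kappa\geq\tau_\sigma\tau_{-\sigma}$, so that $\varepsilon=\rho^2K^2/(8J\kappa)=O(A_-)$.

It follows that $\tilde\varepsilon v_+/T=O(\rho)$. In the second fraction of $e^{-2U}$, the numerator is then $\asymp1$, and the denominator is $O(A_+^{-2})$. As $\kappa/T^2\asymp A_+^2e^{2U_\mu}$, one gets $U\leq U_\mu+C$. The solution belongs to $\mathcal{C}$.

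In a narrow enough cone $\rho\leq c(z+\sigma)$, one has $\varepsilon T\leq1/2$, and so $U\geq U_\mu+\ln A_+-C$. The mass distribution therefore equals $\mu$ on $z>-\sigma$. It has no atom at $-\sigma$, since $U$ diverges at most logarithmically along the rays of the cone. Finally, near the axis points with $z>-\sigma$, (\ref{Ernst}) gives $|N/d|=O(T^2)$, so that $\rho^2N/(\kappa d)=O(X)$. The spin profile is thus constant on $E\cap\{z>-\sigma\}$. With (\ref{static}), this proves:

\medskip

\noindent\textbf{Theorem 3.} \textit{For any measurable $0\leq\lambda\leq1$, any $\varphi$ as in Theorem 1 and any $J>0$, the metric (\ref{sol}) is an asymptotically flat solution of (\ref{SE}), with angular momentum $J$. It is smooth outside the rod, half axes included, and has no closed causal curve. It is the member of $\mathcal{C}$ having the data $d\mu=\lambda\,dz/2$ and $\xi=4J\,\mathrm{sign}(z+\sigma)$. As $J\to0$, it converges to the static solution with potential $U_\mu$ and scalar $\varphi$.}

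\bigskip

\noindent\textbf{III-3- The rotating FJNW solution}

The FJNW solution is the static one having
\begin{equation}
\lambda=\gamma,\qquad \varphi=\sqrt{\frac{1-\gamma^2}{2}}\,\ln\frac{\tau_\sigma}{\tau_{-\sigma}}. \label{FJNW}
\end{equation}
In this case $\langle F\rangle=\gamma F(\sigma)+(2-\gamma)F(-\sigma)$, so that $\kappa=\tau_\sigma^{\gamma}\tau_{-\sigma}^{2-\gamma}$ and $\Psi$ are elementary. Condition (\ref{w0}) reads
\begin{gather*}
(2-\gamma)\arctan\frac{a}{m-\sigma}+\gamma\arctan\frac{a}{m+\sigma}=\frac{\pi}{2},\\
2J=\left[(m-\sigma)^2+a^2\right]^{1-\gamma/2}\left[(m+\sigma)^2+a^2\right]^{\gamma/2},
\end{gather*}
and the mass is $M=m-(1-\gamma)\sigma$. The quadrature (\ref{k0}) is performed with the identity
\[
2\rho\,\partial\ln\tau_s\,\partial\ln\tau_{s'}=\partial\ln\frac{\rho}{r_sr_{s'}+\rho^2+(z-s)(z-s')}.
\]
Fixing the constant from (\ref{axis}), one finds
\begin{equation}
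e^{2k_0}=\frac{J^2\rho^2}{r_\sigma\,r_{-\sigma}^{5-4\gamma}}\left(\frac{r_\sigma r_{-\sigma}+\rho^2+z^2-\sigma^2}{2}\right)^{1-2\gamma}. \label{kF}
\end{equation}

Equations (\ref{sol}), (\ref{FJNW}) and (\ref{kF}) define a causal solution for all $\sigma>0$, $0<\gamma\leq1$ and $J>0$. By Theorem 3, it converges to FJNW as $J\to0$. For $\gamma=1$, one has $m^2-a^2=\sigma^2$, $J=ma$ and $\varphi=0$, and the solution is Kerr by Theorem 1. By (\ref{compare}), it converges to this Kerr solution as $\gamma\to1$ at fixed $(\sigma,J)$.

For $\gamma<1$, $|z|<\sigma$ and $\rho\to0$, one has $\kappa\asymp\rho^{2\gamma-2}$, $\tilde\varepsilon\asymp\rho^{2-2\gamma}$ and $B\sim\tilde\varepsilon^{-2}$. Hence $e^{2U}\asymp\rho^{2\gamma}$ and $g_{\rho\rho}\asymp g_{\phi\phi}\asymp\rho^{2-2\gamma}$. The scalar curvature $|\nabla\varphi|^2/g_{\rho\rho}$ diverges as $\rho^{2\gamma-4}$. These are the exponents of the static naked singularity.

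For $\gamma<1$ the solution has no equatorial symmetry, since its spin sits at one pole. A symmetric solution also exists: take $\xi=0$ on the rod and $\xi=\pm4J$ on the half axes. These data are admissible by Theorem 2. The solution is invariant under $(z,Y)\to(-z,-Y)$ by uniqueness, and has the same two limits by (\ref{static}) and (\ref{compare}).

Theorem 2 also shows that some concentration of the spin is unavoidable for large scalar charges. For $1/2\leq\gamma<1$, the FJNW rod can carry any Lipschitz spin profile. For $\gamma<1/2$, any absolutely continuous profile is constant along it.

\bigskip

\noindent\textbf{III-4- Orbits close to the singularity}

Consider the closed form solution of III-3, with $\gamma<1/2$. A circular motion having the velocity $v$ with respect to the zero angular momentum observers has the frequency, seen from infinity,
\[
\frac{d\phi}{dt}=\Omega+\frac{v\,e^{2U}}{\rho}.
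\]
It is geodesic when the norm of the corresponding Killing vector is stationary, that is when
\begin{equation}
(1+v^2)\nabla U-v^2\nabla\ln\rho+v\rho e^{-2U}\nabla\Omega=0. \label{geo}
\end{equation}
Near the interior of the rod, (\ref{lapse}) shows that $U-\gamma\ln\rho$ and $\Omega$ are smooth functions of $(z,\rho^2,\rho^{4-4\gamma})$. Moreover $e^{2U}\sim\rho^{2\gamma}f(z)$, with
\[
f(z)=\frac{(\sigma+z)^{2-\gamma}}{4^{\gamma}(\sigma-z)^{\gamma}\,[(z+m)^2+a^2]}.
\]
Since $\rho e^{-2U}\to0$, the two equations (\ref{geo}), the radial one being multiplied by $\rho$, tend locally uniformly to
\[
(1+v^2)\gamma-v^2=0,\qquad \frac{1+v^2}{2f}\frac{df}{dz}=0.
\]
For $J=0$, $f$ is proportional to $(\sigma^2-z^2)^{-\gamma}$, and $df/dz$ changes sign. This remains true for small $J$, because $w_0\to-\sigma$. By the Poincar\'{e}-Miranda theorem, (\ref{geo}) then has a solution $(v,z)$ for each small $\rho$, with $z$ in a fixed compact part of $(-\sigma,\sigma)$ and $v^2\to\gamma/(1-\gamma)<1$.

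These timelike circular geodesics have $|d\phi/dt|\asymp\rho^{2\gamma-1}\to\infty$. The unbounded frequencies found in [5] therefore occur in exact, causal, rotating solutions.

\bigskip

\noindent\textbf{IV- Brans-Dicke vacuum solutions}

For $\omega>-3/2$, the solutions $(\varphi,g_{ab})$ of (\ref{SE}) correspond to the vacuum BD solutions with $\Phi>0$ through [1]
\begin{equation}
\Phi=\exp\left(\frac{\varphi}{\sqrt{\omega+3/2}}\right),\qquad \overline{g}_{ab}=\frac{g_{ab}}{\Phi}.
\end{equation}
The conformal factor is smooth off the rod and tends to $1$ at infinity, and it does not affect causal curves. Theorem 1 therefore classifies the causal, circular, asymptotically flat SAS vacuum BD solutions that are regular off the rod, and whose lapse multiplied by $\sqrt{\Phi}$ is bounded. The solution of III-3 becomes an elementary causal rotating version of the Brans class I solution. At fixed $(\sigma,\gamma,J)$ and for $\omega\to\infty$, it tends to the scalar-Einstein metric (\ref{sol}). It does not tend to Kerr unless $\gamma=1$, in line with the discussion of this limit in [7].

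\bigskip

\noindent\textbf{V- Conclusion and outlook}

The correspondence of [7] has been extended from the Kerr block to all the causal blocks that have a bounded lapse and are singular only on a segment of the axis. The new freedom consists of a mass distribution and a spin profile, which are linked by the threshold $d\mu/dz=1/4$. The metrics (\ref{sol}) realize a part of this freedom in closed form, and include a causal rotating FJNW solution for any scalar charge.

Some points remain open. The general member of $\mathcal{C}$, and in particular the equatorially symmetric solution of III-3, is obtained from an existence proof and not from a formula. For data that are not piecewise regular, admissibility is characterized only by the trace condition (\ref{energy}). Non circular metrics, and the stability of the solutions, have not been considered.

\bigskip

\noindent\textbf{Appendix: the field equations for the metric (\ref{sol})}

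We work where $\eta\neq0$, the ring being then covered by analyticity. From the definitions,
\[
2\rho\,\partial\eta=-\tanh\frac{\eta}{2},\qquad 2\rho\,\bar\partial\eta=-\coth\frac{\eta}{2},\qquad 2\rho\,\partial\ln\tau_s=-\frac{\tau_s+i}{\tau_s-i}.
\]
Let $\Psi_s$ be the quantity inside the bracket in (\ref{Psi}). Its differential is
\[
d\Psi_s=-2i\tau_s\,\frac{\sinh\eta\;d\ln\tau_s+(\cosh\eta-i\tau_s)\,d\eta}{1-\tau_s^2-2i\tau_s\cosh\eta}.
\]
This gives $\partial\Psi_s=-\tanh(\eta/2)\,\partial\ln(\rho/\tau_s)$ and $\bar\partial\Psi_s=-\coth(\eta/2)\,\bar\partial\ln(\rho/\tau_s)$. Put $W=\ln(\rho/\kappa)$ and $\varpi=2\rho\,\partial W$. Taking the bracket, one obtains
\begin{equation}
\partial\chi_1=\varpi\,\partial\eta_1,\qquad \partial\chi_2=\varpi\,\partial\eta_2. \label{Lax}
\end{equation}
Nothing else about $W$ and $\chi$ is used in the identities below.

Write $(C_1,S_1)=(\cosh\eta_1,\sinh\eta_1)$, $(C_2,S_2)=(\cos\eta_2,\sin\eta_2)$, $c_1=\cosh\chi_1$, $c_2=\cos\chi_2$ and $n=S_1-iS_2$. The operator $D=-2\rho n\,\partial$ satisfies
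\begin{gather*}
D\eta_1=C_1,\qquad D\eta_2=iC_2,\qquad D\ln\rho=-n,\qquad DW=-\varpi n,\\
Dn=2+\tfrac12(n^2+\bar n^2),\qquad D\bar n=n\bar n,\qquad Dd_1=\varpi c_1-S_1d_1,\qquad Dd_2=i(\varpi c_2+S_2d_2).
\end{gather*}
One has $u_\pm=c_1\pm S_1d_1$ and $v_\pm=c_2\mp S_2d_2$, and
\[
Du_\pm=(\varpi\pm1)d_1\pm\varpi S_1u_\pm,\qquad Dv_\pm=-i(\varpi\pm1)d_2\mp i\varpi S_2v_\pm.
\]
The combinations $P_\pm=u_\pm+v_\pm$ and $Q_\pm=u_\pm-v_\pm$ then obey
\begin{gather}
P_+-P_-=nd+\bar n\bar d=:2h,\qquad Q_+-Q_-=n\bar d+\bar nd,\qquad P_+Q_-+P_-Q_+=2B=2d\bar d, \label{alg}\\
DP_\pm=(\varpi\pm1)d\pm\tfrac12\varpi(nP_\pm+\bar nQ_\pm),\qquad DQ_\pm=(\varpi\pm1)\bar d\pm\tfrac12\varpi(nQ_\pm+\bar nP_\pm). \notag
\end{gather}
The $(t,\phi)$ block $g$ of (\ref{sol}) has the determinant $-\rho^2$, and $X=\rho e^WP_+Q_+/B$. Its null directions $\Omega_\pm=\Omega\pm\rho/X$ are $\Omega_+=e^{-W}Q_-/Q_+$ and $\Omega_-=-e^{-W}P_-/P_+$. Differentiating,
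\begin{equation}
D\Omega_+=\frac{\bar d\,[\varpi n\bar d-2(c_1-c_2)]}{e^WQ_+^2},\qquad D\Omega_-=-\frac{d\,[\varpi nd-2(c_1+c_2)]}{e^WP_+^2}. \label{DO}
\end{equation}

Let $\mathcal{E}=\rho e^WN/d$, where $N=d+nP_++\bar nQ_+$. By (\ref{alg}), $\mathrm{Re}\,\mathcal{E}=X$. One has
\begin{gather*}
Dd=(\varpi+1)(P_+-h)-P_+,\\
DN=(\varpi+1)\left[P_++h+\tfrac12(n^2+\bar n^2)P_++n\bar nQ_+\right]+P_+.
\end{gather*}
In $d^2D\mathcal{E}/(\rho e^W)$, the coefficient of $\varpi+1$ is
\[
-nP_+^2+\bar n\left[B-\tfrac12(P_+Q_-+P_-Q_+)\right]=-nP_+^2,
\]
and the remaining term is $P_+(d+N)$. Hence
\[
D\mathcal{E}=\frac{\rho e^WP_+}{d^2}\left(2d+\bar nQ_+-\varpi nP_+\right)=X\,D\ln\rho-\frac{X^2}{\rho}D\Omega_+.
\]
The last equality uses (\ref{DO}) and $P_+(c_1-c_2)=B+hQ_+$. It is exactly (\ref{XY}) for $Y=\mathrm{Im}\,\mathcal{E}$, which proves (\ref{Ernst}).

The first two equations (\ref{UO}) amount to the vanishing of the matrix $\mathcal{M}=\nabla\cdot(g^{-1}\nabla g)$. The existence of $Y$ shows that $\mathcal{M}^t{}_\phi=\nabla\cdot(X^2\rho^{-2}\nabla\Omega)=0$. The change $(W,\chi)\to(-W,-\chi)$ preserves (\ref{Lax}), and turns $g$ into $-g$ with $t$ and $\phi$ exchanged. So $\mathcal{M}^\phi{}_t=0$ wherever $g_{tt}\neq0$. Now $\mathcal{M}$ is traceless, since $\Delta\ln\rho=0$, and $g\mathcal{M}$ is symmetric. Hence $g_{t\phi}\mathcal{M}^t{}_t=0$. The functions $g_{tt}$ and $g_{t\phi}$ are analytic, and are not identically zero by the explicit limits (\ref{axis}). Thus $\mathcal{M}=0$.

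There remains (\ref{keq}). The scalar enters (\ref{keq}) and (\ref{k0}) by the same additive term, so it can be dropped. The equation then reads
\[
D\ln\left(\rho^{1/2}e^{2k-2U}\right)=\frac{2\,D\Omega_+D\Omega_-}{n(\Omega_+-\Omega_-)^2}=-\frac{\varpi^2n}{2}+\frac{2\varpi(c_1d_1+ic_2d_2)}{B}-\frac{2(c_1^2-c_2^2)}{nB}.
\]
The first term on the right is $D\ln(\rho^{1/2}e^{2k_0}/\kappa)$. Since $c_1^2-c_2^2=C_1^2d_1^2+C_2^2d_2^2$, the other two add up to
\[
D\ln B-\frac{2(1+iS_1S_2)}{n}=D\ln\frac{B}{\rho^2n\bar n}.
\]
As $\rho^2n\bar n=|\rho^2+(z-w_0)^2|$, this is the factor written in (\ref{sol}).

\bigskip

\noindent\textbf{References}

\noindent [1] R. H. Dicke, Phys. Rev. \textbf{125}, 2163 (1962).

\noindent [2] I. Z. Fisher, Zh. Eksp. Teor. Fiz. \textbf{18}, 636 (1948).

\noindent [3] A. I. Janis, E. T. Newman, J. Winicour, Phys. Rev. Lett. \textbf{20}, 878 (1968).

\noindent [4] S. W. Hawking, Commun. Math. Phys. \textbf{25}, 167 (1972).

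\noindent [5] B. Chauvineau, Gen. Rel. Grav. \textbf{49}, 143 (2017).

\noindent [6] A. Eri\c{s}, M. G\"{u}rses, J. Math. Phys. \textbf{18}, 1303 (1977).

\noindent [7] B. Chauvineau, arXiv:1812.04934 (2018).

\noindent [8] I. Bogush, D. Gal'tsov, arXiv:2001.02936 (2020).

\noindent [9] J. Barrientos, C. Charmousis, A. Cisterna, M. Hassaine, arXiv:2501.10223 (2025).

\noindent [10] H. Kodama, W. Hikida, arXiv:gr-qc/0304064 (2003).

\noindent [11] D. Bini, A. Geralico, O. Luongo, H. Quevedo, arXiv:0909.4150 (2009).

\noindent [12] J. R. Gair, C. Li, I. Mandel, arXiv:0708.0628 (2007).

\noindent [13] C. M. Cosgrove, J. Phys. A \textbf{10}, 1481 (1977); see also A. de Medeiros da Silva, A. R. Melikyan, arXiv:2611.36667 (2026).

\noindent [14] B. Mirza, P. Kangazian Kangazi, F. Sadeghi, arXiv:2307.13588 (2023).

\noindent [15] M. Shokrollahi, B. Mirza, M. Tavakoli Kachi, arXiv:2611.28990 (2026).

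\noindent [16] G. Weinstein, Commun. Pure Appl. Math. \textbf{43}, 903 (1990).

\noindent [17] G. Weinstein, Math. Res. Lett. \textbf{3}, 835 (1996); see also the survey arXiv:1902.01576.

\noindent [18] P. T. Chru\'{s}ciel, Y. Y. Li, G. Weinstein, Ann. Phys. \textbf{323}, 2591 (2008).

\noindent [19] H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers, E. Herlt, \textit{Exact solutions of Einstein's field equations} (Cambridge University Press, 2003).

\noindent [20] R. S. Hamilton, \textit{Harmonic maps of manifolds with boundary}, Lecture Notes in Mathematics 471 (Springer, 1975).

\noindent [21] D. H. Armitage, S. J. Gardiner, \textit{Classical potential theory} (Springer, 2001).

\noindent [22] D. Gilbarg, N. S. Trudinger, \textit{Elliptic partial differential equations of second order} (Springer, 2001).

\noindent [23] U. Heilig, Commun. Math. Phys. \textbf{166}, 457 (1995).

\noindent [24] J. B. Griffiths, J. Podolsk\'{y}, \textit{Exact space-times in Einstein's general relativity} (Cambridge University Press, 2009).

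\noindent [25] V. A. Belinski, V. E. Zakharov, Sov. Phys. JETP \textbf{50}, 1 (1979).

\noindent [26] G. Neugebauer, J. Phys. A \textbf{13}, L19 (1980).

\noindent [27] M. Ansorg, A. Kleinw\"{a}chter, R. Meinel, G. Neugebauer, arXiv:gr-qc/0109094 (2001).

\end{document}
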